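\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\set}[1]{\left\lbrace #1\right\rbrace}
\providecommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{definition}[theorem]{Definition}

\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\cc{\mathcal C}
\def\hh{\mathcal H}
\def\one{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}

\title[Finite overlap and the open set condition]{Finite overlap does not imply the open set condition for homogeneous self-similar sets}
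\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng and Lau proved that post-critically finite self-similar systems with commensurable linear parts satisfy the open set condition. We show that post-critical finiteness cannot be weakened to finiteness of the overlap, even if all maps have the form $x\mapsto(x+a)/q$ with the same integer $q$. In every $\RR^d$ we construct such systems whose overlap is a single point and which fail the open set condition. The dimensions of their attractors are dense in $(0,d)$. In $\RR^3$ we also construct a system of this form, with finite overlap and without the open set condition, whose attractor is a dendrite. Hence the theorem of Bandt and Rao on connected planar sets has no analogue in space, even for homotheties with a common ratio.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{s1}

Since the work of Hutchinson \cite{Hu}, a large literature has grown around the nonempty compact sets $K\subseteq\RR^d$ satisfying an equation
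\begin{equation*}
K=\bigcup_{a\in D}f_a(K),
\end{equation*}
where $(f_a)_{a\in D}$ is a finite system of contracting similarities. The set $K$ is the \emph{attractor} of the system, and the sets $f_a(K)$ are its \emph{pieces}. Most of the classical theory assumes the \emph{open set condition} (OSC): there is a nonempty open set $O$ whose images $f_a(O)$ are pairwise disjoint subsets of $O$. The purpose of this condition is to express that the \emph{critical set}
\begin{equation*}
\cc:=\bigcup_{a\ne b}f_a(K)\cap f_b(K)
\end{equation*}
is small. It is a classical question whether, conversely, a finite critical set forces the OSC.

Two positive results are known. Bandt and Rao \cite{BR} proved the implication for connected attractors in the plane. Deng and Lau \cite{DL} proved the OSC in every dimension for systems with commensurable linear parts, under the stronger assumption of post-critical finiteness. In the other direction, Tetenov, Kamalutdinov and Vaulin \cite{TKV} found self-similar arcs in $\RR^3$ without the OSC, and Kamalutdinov and Tetenov \cite{KT} found a system on the line without the OSC whose critical set is a single point. Further examples on the line are due to Kadirova and to Simon and Xiao; see \cite[Section 1.2]{SX}.

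All these counterexamples rest on the incommensurability of the linear parts. Simon and Xiao asked what remains of the theorem of Deng and Lau if the critical set is only assumed to be finite. They proved for commensurable systems on the line that the number of codings of a point is then uniformly bounded \cite[Theorem 1.2]{SX}. This left open whether the OSC itself holds. We show that it may fail, even for expansions in an integer base with just one non-integer digit.

We need some notation. Let $q\ge2$ be an integer, and let $D\subseteq\RR^d$ be a finite set of at least two \emph{digits}. From now on we only consider the \emph{homogeneous} systems
\begin{equation}\label{11}
f_a(x):=\frac{x+a}{q},\quad a\in D.
\end{equation}
The attractor consists of the points
\begin{equation*}
x=\pi(a_1a_2\cdots):=\sum_{n=1}^{\infty}\frac{a_n}{q^n},\quad (a_n)\in D^{\NN},
\end{equation*}
and we call $(a_n)$ an \emph{expansion} of $x$. The system is \emph{post-critically finite} if the points of $\cc$ have altogether finitely many expansions, all of them eventually periodic. Its \emph{similarity dimension} is
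\begin{equation*}
s:=\frac{\log\abs{D}}{\log q}.
\end{equation*}
For a word $U=a_1\cdots a_n$ we put $f_U:=f_{a_1}\circ\cdots\circ f_{a_n}$. The maps $f_V^{-1}\circ f_U$ with $U\ne V$ are called \emph{neighbor maps}. The \emph{weak separation condition} (WSC) means that no sequence of neighbor maps different from the identity converges to the identity; see \cite{Z}. It is weaker than the OSC by Theorem \ref{t21} below.

\begin{examples}\label{e11}\mbox{}
\begin{enumerate}[\upshape (i)]
\item If $q=2$ and $D=\set{0,1}$, then $K=[0,1]$ and $\cc=\set{1/2}$. The critical point has the expansions $01^{\infty}$ and $10^{\infty}$, and the OSC holds.
\item Let $D\subseteq\QQ^d$. The neighbor maps given by words of equal length are translations by vectors of a fixed lattice, so the WSC holds. By Theorem \ref{t21}, either the OSC holds, or $f_U=f_V$ for two different words. In the second case $\cc$ contains a similar copy of $K$. A counterexample therefore needs at least one digit outside $\QQ^d$.
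\end{enumerate}
\end{examples}

One such digit is enough:

\begin{theorem}\label{t12}
Let $d\ge1$ and $0<s_1<s_2<d$. There is a system \eqref{11} in $\RR^d$, with all digits but one in $\ZZ^d$, having the following properties.
\begin{enumerate}[\upshape (i)]
\item The critical set is a single point, and no point has more than two expansions.
\item Neither the OSC nor the WSC holds.
\item $\dim_HK=s\in(s_1,s_2)$ and $\hh^s(K)=0$.
\end{enumerate}
\end{theorem}

The same method produces connected attractors. A \emph{dendrite} is a compact, connected and locally connected set that contains no simple closed curve.

\begin{theorem}\label{t13}
There is a system \eqref{11} in $\RR^3$, with all digits but one in $\ZZ^3$, having the following properties.
\begin{enumerate}[\upshape (i)]
\item Any two pieces share at most one point, and no point has more than two expansions.
\item Neither the OSC nor the WSC holds.
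\item $\dim_HK=s$ and $\hh^s(K)=0$.
\item $K$ is a dendrite.
\end{enumerate}
\end{theorem}

Here are two consequences.

\begin{corollary}\label{c14}
The following statements are equivalent.
\begin{enumerate}[\upshape (i)]
\item Every system \eqref{11} in $\RR^d$ with a connected attractor and a finite critical set satisfies the OSC.
\item $d\le2$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{c15}
There are homogeneous systems on the line with a one-point critical set whose attractors have Assouad dimension one and arbitrarily small Hausdorff dimension.
\end{corollary}

\begin{remarks}\label{r16}\mbox{}
\begin{enumerate}[\upshape (i)]
\item We destroy the OSC by giving a critical point recurrent expansions. This idea is due to Bandt and Rao \cite{BR}. The difficulty is to prevent further intersections.
\item As in \cite{KT} and \cite{SX}, unwanted intersections are excluded by choosing a parameter generically. In our setting a plain comparison of dimensions does not suffice. The parameter has to stay in a small subset of $K-K$ in order to keep the prescribed contact, while the set to be avoided is $K-K$ itself. We use instead that every unwanted intersection involves at least two different shifts of the expansion of the parameter; see Section \ref{s4}.
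\item We do not decide whether a finite critical set implies the OSC in the limiting case $s=d$. Our systems have at least $51$ maps, and we have not tried to minimize this number.
\end{enumerate}
\end{remarks}

Section \ref{s2} collects the known theorems that we use. In Section \ref{s3} we introduce a Cantor set of parameters, and in Section \ref{s4} we prove the main estimate for its typical elements. Section \ref{s5} describes all multiple expansions that occur after one digit has been added to a suitable set of integer digits. The results stated above are proved in Section \ref{s6}, and Section \ref{s7} is an index of notation.

\section{A review of separation and connectedness}\label{s2}

We state the following results only for the systems \eqref{11}. The first one combines theorems of Bandt and Graf \cite{BG} and of Schief \cite{S}.

\begin{theorem}\label{t21}
The following conditions are equivalent.
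\begin{enumerate}[\upshape (i)]
\item The OSC holds.
\item $\hh^s(K)>0$.
\item The identity does not belong to the closure of the set of neighbor maps.
\end{enumerate}
\end{theorem}

The \emph{intersection graph} of the system has vertex set $D$. Two different digits are joined if the corresponding pieces meet.

\begin{theorem}\label{t22}\mbox{}
\begin{enumerate}[\upshape (i)]
\item \textup{(Hutchinson \cite{Hu})} We have $\dim_HK\le s$, with equality if the pieces are pairwise disjoint.
\item \textup{(Hata \cite{Ha})} If the intersection graph is connected, then $K$ is connected and locally connected.
\item \textup{(Bandt and Rao \cite{BR})} If $d=2$, $K$ is connected and $\cc$ is finite, then the OSC holds.
\item \textup{(Fraser, Henderson, Olson and Robinson \cite{FHOR})} If $d=1$ and the WSC fails, then $K$ has Assouad dimension one.
\end{enumerate}
\end{theorem}

\section{Preliminary results on the parameter}\label{s3}

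Put
\begin{equation*}
A:=\set{10,10^2,\ldots,10^{25}},\quad B:=\set{10^{26},10^{27},\ldots,10^{50}},\quad S:=\set0\cup A\cup B,
\end{equation*}
and
\begin{equation*}
\Omega:=B-A,\quad H:=10^{51}+1,\quad F:=S-S+H\ZZ.
\end{equation*}
Then $S\subseteq[0,H/10)$ and $\Omega\subseteq(0,H/10)$. The set $F=-F$ is the union of at most $51^2$ residue classes modulo $H$.

\begin{lemma}\label{l31}\mbox{}
\begin{enumerate}[\upshape (i)]
\item Let $\alpha\in A$, $\beta\in B$ and $\sigma,\sigma'\in S$. If $\sigma-\sigma'\equiv\beta-\alpha\pmod H$, then $\sigma=\beta$ and $\sigma'=\alpha$.
\item Let $\omega,\omega'$ be independent and uniformly distributed in $\Omega$. For all $x\in\ZZ$ and $\varepsilon,\varepsilon'\in\set{-1,1}$, the event
\begin{equation*}
x+\varepsilon\omega+\varepsilon'\omega'\in F
\end{equation*}
has probability at most $1/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two sides differ by less than $H$, so that $\sigma+\alpha=\sigma'+\beta$. We conclude by comparing decimal digits.
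\medskip

(ii) By (i) we may write uniquely $\omega=\beta-\alpha$ and $\omega'=\beta'-\alpha'$, and the $25^4$ quadruples $(\alpha,\alpha',\beta,\beta')$ are equally likely. The possible values of $\varepsilon\omega+\varepsilon'\omega'$ lie in an interval of length less than $H$. Hence the event allows at most $51^2$ of these values.

A comparison of decimal digits shows that $\omega+\omega'$ determines the unordered pairs $\set{\alpha,\alpha'}$ and $\set{\beta,\beta'}$. If $\varepsilon=\varepsilon'$, then the probability is therefore at most $4\cdot51^2/25^4<1/10$.

In the same way, $\omega-\omega'$ is injective on the quadruples with $\alpha\ne\alpha'$ and $\beta\ne\beta'$. If $\varepsilon=-\varepsilon'$, then the probability is therefore at most
\begin{equation*}
\frac2{25}+\frac{51^2}{25^4}<\frac1{10}.\qedhere
\end{equation*}
\end{proof}

We fix an odd integer $R>100$, and we define the base $q$ and the integer $m$ by
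\begin{equation*}
q:=RH=2m+1.
\end{equation*}
The space $\Omega^{\NN}$ carries the product topology and the uniform product measure $\PP$. Given $(\omega_n)\in\Omega^{\NN}$, we write $\omega_n=\beta_n-\alpha_n$ with $\alpha_n\in A$ and $\beta_n\in B$, and we set
\begin{equation*}
t_j:=R\sum_{n=1}^{\infty}\frac{\omega_{j+n}}{q^n}\quad(j\ge0),\qquad t:=t_0.
\end{equation*}
The number $t$ is our parameter. For all $j\ge1$ we have
\begin{equation}\label{31}
0<t_{j-1}<\frac19,\qquad t_{j-1}=\frac{\omega_j}{H}+\frac{t_j}{q},\qquad q^{j-1}t=I_j+t_{j-1},
\end{equation}
where
\begin{equation*}
I_j:=R\sum_{n=1}^{j-1}\omega_nq^{j-1-n}
\end{equation*}
is an integer depending only on $\omega_1,\ldots,\omega_{j-1}$.

Finally we introduce the set
\begin{equation*}
\Xi:=\set{x\in\RR\ :\ \dist(Hx,F)\le1/4}.
\end{equation*}
It is closed, and $\Xi=-\Xi=\Xi+1$.

\begin{definition}\label{d32}
A sequence $(\omega_n)\in\Omega^{\NN}$ is \emph{generic} if it has the following two properties.
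\begin{enumerate}[\upshape (G1)]
\item Every finite word over $\Omega$ occurs in $(\omega_n)$.
\item If $(c_n)\in\set{-1,0,1}^{\NN}$ has at least two nonzero terms and $\gamma:=\sum_{n\ge1}c_nq^{-n}$, then $q^n\gamma t\notin\Xi$ for some $n\ge0$.
\end{enumerate}
\end{definition}

\section{Two lemmas on the multiples of the parameter}\label{s4}

Our aim here is to show that generic sequences exist. The first lemma turns a failure of (G2) into a system of congruences.

\begin{lemma}\label{l41}
Let $c_k$ and $c_l$, $k<l$, be the first two nonzero terms of $(c_n)\in\set{-1,0,1}^{\NN}$. Put $\gamma:=\sum_{n\ge1}c_nq^{-n}$, and assume that $q^n\gamma t\in\Xi$ for all $n\ge0$. Given $N\ge1$, set
\begin{equation*}
\rho:=\sum_{n=0}^{N}\frac{c_{l+n}}{q^n}\qtq{and}x_j:=\left\lfloor H\rho I_j+\frac12\right\rfloor.
\end{equation*}
Then
\begin{equation}\label{41}
x_j+c_l\omega_j+c_k\omega_{j+l-k}\in F,\quad j=1,\ldots,N.
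\end{equation}
\end{lemma}

\begin{proof}
Write $\Delta:=l-k$. We have
\begin{equation*}
q^l\gamma=c_kq^{\Delta}+\rho+\delta\qtq{with}\abs{\delta}\le q^{-N}\qtq{and}\abs{\rho-c_l}\le\frac1{q-1}.
\end{equation*}
Let $1\le j\le N$. Multiplying by $q^{j-1}t$ and using \eqref{31} we get
\begin{equation*}
q^{l+j-1}\gamma t=c_kI_{j+\Delta}+\rho I_j+\frac{c_l\omega_j+c_k\omega_{j+\Delta}}{H}+r,
\end{equation*}
where
\begin{equation*}
r=\frac{c_kt_{j+\Delta}}{q}+\frac{c_lt_j}{q}+(\rho-c_l)t_{j-1}+\delta q^{j-1}t.
\end{equation*}
Each of these four terms has absolute value at most $1/q$, whence $\abs{Hr}\le4/R<1/4$. Since $q^{l+j-1}\gamma t\in\Xi$ and $c_kI_{j+\Delta}\in\ZZ$, it follows that
\begin{equation*}
\dist\left(H\rho I_j+c_l\omega_j+c_k\omega_{j+\Delta},\,F\right)<\frac12.
\end{equation*}
Both $F$ and $\Omega$ consist of integers, so rounding $H\rho I_j$ to the nearest integer gives \eqref{41}.
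\end{proof}

The congruences \eqref{41} are not independent. Moreover, one of them may hold for every value of its last variable. The next lemma overcomes this by averaging over the two variables separately.

\begin{lemma}\label{l42}
Let $\Delta,N\ge1$ be integers and $\varepsilon,\varepsilon'\in\set{-1,1}$. For each $j$, let $x_j$ be an integer-valued function of $\omega_1,\ldots,\omega_{j-1}$. Then
\begin{equation*}
\PP\left(x_j+\varepsilon\omega_j+\varepsilon'\omega_{j+\Delta}\in F\text{ for }j=1,\ldots,N\right)\le10^{-N/2}.
\end{equation*}
\end{lemma}

\begin{proof}
For $y\in\ZZ$ let $\varphi(y)$ be the proportion of the elements $\omega\in\Omega$ with $y+\varepsilon'\omega\in F$. Let $\chi_j$ be the indicator function of the $j$th event, and put
\begin{equation*}
Y_j:=\varphi(x_j+\varepsilon\omega_j).
\end{equation*}
If $\chi_j=1$, then $Y_j>0$. We may thus define $X_j:=1/Y_j$ if $\chi_j=1$, and $X_j:=0$ otherwise. Then $\chi_j=\sqrt{X_jY_j}$.

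The variable $Y_j$ depends only on $\omega_1,\ldots,\omega_j$, and Lemma \ref{l31} (ii) gives
\begin{equation*}
\EE(Y_j\mid\omega_1,\ldots,\omega_{j-1})\le\frac1{10}.
\end{equation*}
By successive conditioning, $\EE(Y_1\cdots Y_N)\le10^{-N}$.

The variable $X_j$ depends only on $\omega_1,\ldots,\omega_{j+\Delta}$. Since $\Delta\ge1$, the conditional probability of $\chi_j=1$ given $\omega_1,\ldots,\omega_{j+\Delta-1}$ equals $Y_j$. Hence
\begin{equation*}
\EE(X_j\mid\omega_1,\ldots,\omega_{j+\Delta-1})\le1,
\end{equation*}
and successive conditioning yields $\EE(X_1\cdots X_N)\le1$.

The Cauchy--Schwarz inequality now shows that
\begin{equation*}
\EE(\chi_1\cdots\chi_N)\le\sqrt{\EE(X_1\cdots X_N)\,\EE(Y_1\cdots Y_N)}\le10^{-N/2}.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{p43}
The generic sequences form a dense $G_{\delta}$ subset of $\Omega^{\NN}$ of full measure.
\end{proposition}

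\begin{proof}
The sequences containing a given word form an open set of full measure. This takes care of (G1).

For $k<l$, let $Z_{k,l}$ be the set of sequences $(\omega_n)$ for which (G2) is violated by some $(c_n)$ whose first two nonzero terms are $c_k$ and $c_l$. It is compact, being the projection of a closed subset of $\Omega^{\NN}\times\set{-1,0,1}^{\NN}$.

Fix $N\ge1$. There are $4\cdot3^N$ choices of $c_k,c_l,c_{l+1},\ldots,c_{l+N}$. For each choice, the integer $x_j$ of Lemma \ref{l41} is a function of $\omega_1,\ldots,\omega_{j-1}$. Lemmas \ref{l41} and \ref{l42} give
\begin{equation*}
\PP(Z_{k,l})\le4\left(\frac3{\sqrt{10}}\right)^N.
\end{equation*}
Letting $N\to\infty$ we find that $\PP(Z_{k,l})=0$.

Thus the set of generic sequences is a countable intersection of open sets of full measure. It is dense because every nonempty open set has positive measure.
\end{proof}

\section{The effect of one additional digit}\label{s5}

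We write $\one:=(1,\ldots,1)\in\RR^d$ and
\begin{equation*}
p(\sigma):=R\sigma\one,\quad\sigma\in S.
\end{equation*}
The $i$th coordinate of a vector $x$ is denoted by $[x]_i$.

\begin{definition}\label{d51}
A set $D_0\subseteq\set{-m,\ldots,m}^d$ containing $p(A)\cup p(B)$ is \emph{admissible} if the following conditions hold for all $a,b\in D_0$.
\begin{enumerate}[\upshape ({A}1)]
\item At least one coordinate of $a-b$ lies within distance $R/10$ of $R(S-S)$.
\item Suppose that
\begin{equation}\label{51}
a-b=p(\beta)-p(\alpha)+q\xi-\eta
\end{equation}
with $\alpha\in A$, $\beta\in B$ and $\xi,\eta\in\set{-1,0,1}^d$. Then $\xi=0$. If also $\eta=0$, then $a=p(\beta)$ and $b=p(\alpha)$.
\end{enumerate}
\end{definition}

In the rest of this section $D_0$ is admissible and $(\omega_n)$ is generic. We study the system \eqref{11} with the digit set
\begin{equation}\label{52}
D:=D_0\cup\set v,\qtq{where}v:=u+t\one\qtq{and}u:=p(10^{26}).
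\end{equation}
Here $u\in p(B)$ and $v\notin\ZZ^d$. All digits lie in $[-m,m]^d$, so that
\begin{equation}\label{53}
K\subseteq[-1/2,1/2]^d.
\end{equation}
Since $p(\beta_n)-p(\alpha_n)=R\omega_n\one$, the definition of $t$ shows that the two sequences
\begin{equation}\label{54}
u\,p(\beta_1)\,p(\beta_2)\cdots\qtq{and}v\,p(\alpha_1)\,p(\alpha_2)\cdots
\end{equation}
are expansions of the same point. We prove that $v$ creates no other contact between the pieces.

\begin{proposition}\label{p52}
Let $(a_n)$ and $(b_n)$ be expansions of the same point, with $a_1\ne b_1$. Up to exchanging the two sequences, one of the following cases occurs.
\begin{enumerate}[\upshape (i)]
\item They are the sequences \eqref{54}.
\item We have $a_1,b_1\in D_0$, and there is an index $i$ such that $[a_n]_i=m$ and $[b_n]_i=-m$ for all $n\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(a_n')$ and $(b_n')$ be the sequences over $D_0$ obtained by replacing each digit $v$ by $u$. Then
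\begin{equation*}
a_n-b_n=a_n'-b_n'-c_nt\one,
\end{equation*}
where $c_n=1$ if $b_n=v\ne a_n$, $c_n=-1$ if $a_n=v\ne b_n$, and $c_n=0$ otherwise. Set
\begin{equation*}
\gamma:=\sum_{n=1}^{\infty}\frac{c_n}{q^n}\qtq{and}
z_n:=\sum_{j=1}^{\infty}\frac{a'_{n+j}-b'_{n+j}}{q^j}\quad(n\ge0).
\end{equation*}
Our hypothesis says that $z_0=\gamma t\one$. Furthermore,
\begin{equation}\label{55}
z_n\in[-1,1]^d\qtq{and}qz_n=a'_{n+1}-b'_{n+1}+z_{n+1}
\end{equation}
for all $n\ge0$. By induction,
\begin{equation}\label{56}
z_n-q^n\gamma t\one\in\ZZ^d,\quad n\ge0.
\end{equation}

Fix $n\ge0$. By (A1) and \eqref{55}, there is a coordinate $i$ such that
\begin{equation*}
\dist\left(H[z_n]_i,\,S-S\right)\le\frac1{10}+\frac1R<\frac14.
\end{equation*}
Hence $q^n\gamma t\in\Xi$ by \eqref{56}. As $n$ was arbitrary, (G2) implies that $(c_n)$ has at most one nonzero term.

Assume first that all $c_n$ vanish. Since $c_1=0$ and $a_1\ne b_1$, we have $a_1,b_1\in D_0$. Exchanging the sequences if necessary, we find $i$ with $[b_1-a_1]_i\ge1$. Then
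\begin{equation*}
[\pi(a_2a_3\cdots)]_i-[\pi(b_2b_3\cdots)]_i\ge1.
\end{equation*}
By \eqref{53} these two coordinates are $1/2$ and $-1/2$, which gives (ii).

Now assume that $c_k$ is the only nonzero term. By symmetry we may take $c_k=1$, so that $b_k=v\ne a_k$ and $\gamma=q^{-k}$. It follows from \eqref{31}, \eqref{55} and \eqref{56} that the vectors
\begin{equation*}
\xi_j:=z_{k+j}-t_j\one,\quad j\ge0,
\end{equation*}
belong to $\set{-1,0,1}^d$, and that
\begin{equation*}
a'_{k+j}-b'_{k+j}=p(\beta_j)-p(\alpha_j)+q\xi_{j-1}-\xi_j,\quad j\ge1.
\end{equation*}
The first part of (A2) shows that all $\xi_j$ vanish. The second part then yields
\begin{equation*}
a'_{k+j}=p(\beta_j)\qtq{and}b'_{k+j}=p(\alpha_j),\quad j\ge1.
\end{equation*}
Since $p(\alpha_j)\ne u$, we have $b_{k+j}\ne v$. As $c_{k+j}=0$, we also have $a_{k+j}\ne v$. Thus $a_{k+j}=p(\beta_j)$ and $b_{k+j}=p(\alpha_j)$ for all $j\ge1$.

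It remains to identify the first $k$ digits. From $q^kz_0=t\one=z_k$ we obtain
\begin{equation*}
\sum_{n=1}^{k}(a_n'-b_n')q^{k-n}=0.
\end{equation*}
The coordinates of $a_n'-b_n'$ are integers of absolute value less than $q$. Reducing repeatedly modulo $q$ we find that $a_n'=b_n'$ for $n=k,\ldots,1$. If $k>1$, then $c_1=0$ would give $a_1=b_1$, contrary to our assumption. Hence $k=1$, $a_1=u$ and $b_1=v$, and we are in case (i).
\end{proof}

We say that a sequence of digits has \emph{type $A$} if all but finitely many of its terms belong to $p(A)$, and we define \emph{type $B$} similarly. It has \emph{type $+i$} or \emph{type $-i$} if all but finitely many of its terms have $i$th coordinate $m$ or $-m$, respectively. The types $A$ and $B$ are called \emph{opposite}, and so are $+i$ and $-i$.

\begin{proposition}\label{p53}\mbox{}
\begin{enumerate}[\upshape (i)]
\item Two different expansions of the same point have opposite types.
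\item Neither the OSC nor the WSC holds, and $\hh^s(K)=0$.
\item $\dim_HK=s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Delete the longest common prefix and apply Proposition \ref{p52}.
\medskip

(ii) Let $N\ge1$. By (G1) there is an index $n\ge1$ such that
\begin{equation*}
\beta_n=10^{26}\qtq{and}\omega_{n+1}\cdots\omega_{n+N}=\omega_1\cdots\omega_N.
\end{equation*}
Then $p(\beta_n)=u$ and
\begin{equation*}
\abs{t-t_n}=q^{-N}\abs{t_N-t_{n+N}}<q^{-N}.
\end{equation*}
Consider the following two words of length $n+1$:
\begin{equation*}
U:=u\,p(\beta_1)\cdots p(\beta_{n-1})\,v\qtq{and}V:=v\,p(\alpha_1)\cdots p(\alpha_n).
\end{equation*}
Since $v=p(\beta_n)+t\one$, the neighbor map $f_V^{-1}\circ f_U$ is the translation by
\begin{equation*}
\left(-q^nt+R\sum_{j=1}^{n}\omega_jq^{n-j}+t\right)\one=(t-t_n)\one.
\end{equation*}
This vector is nonzero. Otherwise $f_u(K)\cap f_v(K)$ would contain the infinite set $f_U(K)=f_V(K)$, whereas it is a single point by Proposition \ref{p52}. Since $N$ is arbitrary, the WSC fails. The other two assertions follow from Theorem \ref{t21}.
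\medskip

(iii) Given $n\ge1$, consider the words $W\,p(10)\,u$ with $W\in D^n$. An infinite concatenation of such words has none of the above types. By (i) it is the only expansion of its sum. These words therefore define a system of the form \eqref{11} with base $q^{n+2}$, with $\abs{D}^n$ digits and with pairwise disjoint pieces. Its attractor is contained in $K$, so Theorem \ref{t22} (i) gives
\begin{equation*}
\frac{n}{n+2}\,s\le\dim_HK\le s.
\end{equation*}
Now let $n\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{t12}, \ref{t13} and Corollaries \ref{c14}, \ref{c15}}\label{s6}

For each theorem we exhibit an admissible set $D_0$. We then choose a generic sequence by Proposition \ref{p43}, and define $D$ by \eqref{52}.

\begin{proof}[Proof of Theorem \ref{t12}]
Fix $s_0\in(s_1,s_2)$. Since $s_0<d$ and $q=RH$, for every sufficiently large odd $R$ there is a set
\begin{equation*}
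G\subseteq\ZZ^d\cap[0,R/10]^d\qtq{with}\abs{G}=\lfloor q^{s_0}\rfloor.
\end{equation*}
We claim that
\begin{equation*}
D_0:=G\cup p(A)\cup p(B)
\end{equation*}
is admissible. Write two of its elements as $a=p(\sigma)+g$ and $b=p(\sigma')+g'$. Here $\sigma=0$ and $g=a$ if $a\in G$, while $g=0$ otherwise, and similarly for $b$. All coordinates of $g-g'$ have absolute value at most $R/10$, which proves (A1).

Suppose that \eqref{51} holds. Since $D_0\subseteq[0,q/10]^d$, all coordinates of $q\xi$ have absolute value at most $q/5+1<q$. Hence $\xi=0$. If also $\eta=0$, then
\begin{equation*}
R\abs{\sigma-\sigma'-(\beta-\alpha)}\le R/10.
\end{equation*}
Thus $\sigma-\sigma'=\beta-\alpha$, and Lemma \ref{l31} (i) gives $a=p(\beta)$ and $b=p(\alpha)$. This proves (A2).
\medskip

(i) No digit has a coordinate equal to $\pm m$, so case (ii) of Proposition \ref{p52} does not occur. Hence $\cc$ consists of the point with the expansions \eqref{54}. A sequence has at most one type, so three sequences cannot have pairwise opposite types. By Proposition \ref{p53} (i), no point has three expansions.
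\medskip

(ii) and (iii) We have $\abs{D}=\lfloor q^{s_0}\rfloor+51$, so that $s\to s_0$ as $R\to\infty$. Thus $s\in(s_1,s_2)$ if $R$ is large enough. The remaining assertions are contained in Proposition \ref{p53}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t13}]
Let $d=3$ and $R=101$, and let $e_1,e_2,e_3$ be the standard basis. We denote by $T$ the union of the following sets:
\begin{itemize}
\item the \emph{cross}, formed by the three segments $[-me_i,me_i]$;
\item for each $\beta\in B$ the \emph{$\beta$-arm}, which is the polygonal line through
\begin{equation*}
R(\beta,0,0),\quad R(\beta,\beta,0),\quad R(\beta,\beta,\beta)=p(\beta);
\end{equation*}
\item for each $\alpha\in A$ the \emph{$\alpha$-arm}, which is the polygonal line through
\begin{equation*}
R(0,0,\alpha),\quad R(0,\alpha,\alpha),\quad R(\alpha,\alpha,\alpha)=p(\alpha).
\end{equation*}
\end{itemize}
On the $\beta$-arm the first coordinate equals $R\beta$. On the $\alpha$-arm the third coordinate equals $R\alpha$, and the first one is at most $R\alpha$. Hence the arms are pairwise disjoint, and each of them meets the cross only in its initial point. So $T$ is a tree.

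We claim that $D_0:=T\cap\ZZ^3$ is admissible. On each of the segments listed above, two coordinates are constant, with values in $RS$. Given $a,b\in D_0$, choose a segment containing $a$ and a segment containing $b$. Since there are only three coordinates, one of them, say the $i$th, is constant on both segments. Thus
\begin{equation*}
[a]_i=R\sigma\qtq{and}[b]_i=R\sigma'\qtq{with}\sigma,\sigma'\in S,
\end{equation*}
and (A1) follows.

Suppose that \eqref{51} holds. Its $i$th coordinate shows that $R$ divides $[\eta]_i$. Hence $[\eta]_i=0$ and $\sigma-\sigma'\equiv\beta-\alpha\pmod H$. By Lemma \ref{l31} (i) we have $\sigma=\beta$ and $\sigma'=\alpha$. The only segments with a constant coordinate equal to $R\beta$ are those of the $\beta$-arm, so $a$ lies on this arm. Likewise $b$ lies on the $\alpha$-arm. In particular $a,b\in[0,q/10]^3$, and $\xi=0$ follows as in the preceding proof.

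If also $\eta=0$, then $[a]_1=R\beta$ implies $[b]_1=R\alpha$. The only such point of the $\alpha$-arm is $p(\alpha)$. Thus $b=p(\alpha)$ and $a=p(\beta)$, which proves (A2).
\medskip

(i) The only digits with $i$th coordinate $\pm m$ are $\pm me_i$. In case (ii) of Proposition \ref{p52} the two expansions are therefore
\begin{equation*}
a_1(me_i)^{\infty}\qtq{and}b_1(-me_i)^{\infty}.
\end{equation*}
They have the same sum if and only if $b_1=a_1+e_i$. Hence the edges of the intersection graph are $\set{u,v}$ and the pairs $\set{a,a+e_i}\subseteq D_0$, and each edge corresponds to exactly one common point. Again a sequence has at most one type, so no point has three expansions.
\medskip

(ii) and (iii) These are contained in Proposition \ref{p53}.
\medskip

(iv) First we check that the intersection graph is a tree. Let $a,a+e_i\in D_0$. The $i$th coordinate of at least one of these two points is not divisible by $R$, so that point lies on a segment of $T$ parallel to $e_i$. The endpoints of this segment have $i$th coordinates in $R\ZZ\cup\set{-m,m}$, and hence the segment contains both points. The graph induced on $D_0$ is thus the subdivision of $T$ into unit segments. Adding the pendant edge $\set{u,v}$ we obtain a tree again.

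By Theorem \ref{t22} (ii), $K$ is connected and locally connected. Suppose that it contains a simple closed curve $\Gamma$. Deleting an edge of the intersection graph divides the pieces into two families, whose unions are compact sets with exactly one common point. Since $\Gamma$ remains connected when a point is removed, it lies in one of these two unions. Direct the edge towards the corresponding family.

A finite directed tree has a vertex $a$ such that all edges at $a$ point to $a$. If a point of $\Gamma$ belongs to $f_b(K)$ with $b\ne a$, then it lies in both unions associated with the first edge of the path from $a$ to $b$. It is therefore the contact point of this edge, and belongs to $f_a(K)$. Consequently $\Gamma\subseteq f_a(K)$.

Now $f_a^{-1}(\Gamma)$ is a simple closed curve in $K$ whose diameter is $q$ times that of $\Gamma$. Iterating this, we contradict the boundedness of $K$.
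\end{proof}

\begin{proof}[Proof of Corollary \ref{c14}]
A system \eqref{11} in $\RR^d$ may be viewed as a system in any higher dimension by adding zero coordinates to the digits. This changes neither $K$ nor $\cc$, and by Theorem \ref{t21} it does not affect the OSC. Hence (i) holds for $d\le2$ by Theorem \ref{t22} (iii), and it fails for $d\ge3$ by Theorem \ref{t13}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c15}]
Apply Theorem \ref{t12} with $d=1$ and a small $s_2$, and then Theorem \ref{t22} (iv).
\end{proof}

\section{Index of terminology and notation}\label{s7}

\begin{itemize}
\item Sections \ref{s1} and \ref{s2}
\begin{itemize}
\item $q$, $D$, $f_a$, $K$: base, digit set, maps and attractor
\item $\pi(a_1a_2\cdots)$: the point with expansion $(a_n)$
\item $\cc$: the critical set; $s$: the similarity dimension
\item OSC, WSC, neighbor map, intersection graph
\end{itemize}
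\item Section \ref{s3}
\begin{itemize}
\item $A$, $B$: two sets of $25$ powers of ten; $S=\set0\cup A\cup B$; $\Omega=B-A$
\item $H=10^{51}+1$; $F=S-S+H\ZZ$; $q=RH=2m+1$
\item $t$, $t_j$, $I_j$: the parameter, its tails, and the integer part of $q^{j-1}t$
\item $\Xi$: the set of real $x$ with $\dist(Hx,F)\le1/4$
\item generic sequence: Definition \ref{d32}
\end{itemize}
\item Section \ref{s5}
\begin{itemize}
\item $\one=(1,\ldots,1)$; $p(\sigma)=R\sigma\one$; $[x]_i$: the $i$th coordinate of $x$
\item admissible set: Definition \ref{d51}
\item $u=p(10^{26})$ and $v=u+t\one$: the two digits of the prescribed contact
\item types of sequences, opposite types
\end{itemize}
\end{itemize}

\end{document}
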